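\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\Z}{\mathbf Z}\newcommand{\Q}{\mathbf Q}\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}\newcommand{\A}{\mathbf A}\newcommand{\PP}{\mathbf P}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\DM}{\mathrm{DM}}\newcommand{\DTM}{\mathrm{DTM}}
\newcommand{\DTMr}{\mathrm{DTM}_{\mathrm r}}\newcommand{\MTMr}{\mathrm{MTM}_{\mathrm r}}
\newcommand{\cD}{\mathcal D}\newcommand{\cA}{\mathcal A}
\newcommand{\cO}{\mathcal O}\newcommand{\cK}{\mathcal K}
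\newcommand{\grMod}{\mathrm{grMod}}\newcommand{\grPerf}{\mathrm{grPerf}}
\newcommand{\Maps}{\underline{\mathrm{Maps}}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Artin vanishing and the derived category of reduced mixed Tate motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eberhardt and Scholbach identified reduced stratified Tate motives with the derived category of their perverse heart, for affine strata, coefficients in a principal ideal domain, and assuming Artin vanishing. We extend the equivalence to cellular stratifications and regular coherent coefficients, and we prove Artin vanishing away from an explicit set of primes. Over $\Spec\Z$ it suffices to invert the primes smaller than the relative dimension. We then show that the unconditional statement is false. Over every field, Artin vanishing and the equivalence fail integrally for some variety stratified by affine spaces, and over an algebraically closed field they fail at every prime. The failure occurs in codimension three, which in characteristic zero is the least possible.
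\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Eberhardt and Scholbach \cite{ES} attach to an (ind-)scheme $X$ over a base $S$, with a cellular Whitney--Tate stratification $\iota\colon X^+=\bigsqcup_w X_w\to X$, a category $\DTMr(X,X^+)$ of \emph{reduced stratified Tate motives} with coefficients in a ring $\Lambda$. Their Theorem~1.1 says that the realization functor
\begin{equation}\label{real}
\mathrm D^{\mathrm b}(\MTMr(X,X^+)^{\mathrm c})\longrightarrow \DTMr(X,X^+)^{\mathrm c}
\end{equation}
of the perverse t-structure and the weight complex functor
\begin{equation}\label{wc}
\DTMr(X,X^+)^{\mathrm c}\longrightarrow \mathrm{Ch}^{\mathrm b}(\mathrm{Ho}(\DTMr(X,X^+)^{\mathrm c,\mathrm w=0}))
\end{equation}
are equivalences under suitable hypotheses. For \eqref{real} there are three of them \cite[Proposition~4.16]{ES}: the strata are affine spaces, $\Lambda$ is a principal ideal domain, and $\iota_*$ is t-exact.

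For \'etale sheaves the last condition is Artin's vanishing theorem. For integral motives it had to be assumed, because realization functors are not conservative. One would like \eqref{real} to be an equivalence without any of the three hypotheses. We remove the first two, prove the third in an explicit range, and show that it cannot be removed altogether.

\subsection{The realization functor}
Let $k$ be the function field of $S$, and put $r_\ell=[k(\mu_\ell):k]$ for a prime $\ell$. Let $d_w$ be the relative dimension of $X_w$. The \emph{depth} of the stratification is
\[\delta=\sup\{d_w-d_v\mid X_v\subset\ol{X}_w\}.\]

\begin{theorem}\label{A}
Let $X$ be a separated (ind-)scheme over $S$ with a cellular Whitney--Tate stratification. Let $\Lambda$ be a regular coherent ring in which the characteristic exponent of $k$ is invertible. Then \eqref{real} is an equivalence in each of the following cases:
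\begin{enumerate}
\item $\iota_*$ is t-exact;
\item $\delta\le r_\ell+1$ for every prime $\ell$ that is not invertible in $\Lambda$;
\item the stratification is affine and admits affine-stratified resolutions, and $\delta\le 2r_\ell$ for every prime $\ell$ that is not invertible in $\Lambda$.
\end{enumerate}
Each of (2) and (3) implies (1). Conversely, if the stratification is affine, $\Lambda$ is a principal ideal domain, and \eqref{real} is an equivalence for every closed union of strata, then (1) holds.
\end{theorem}

Condition (2) is empty if $\Q\subset\Lambda$ or $\delta\le2$. For $S=\Spec\Z$ it says that the primes $\ell<\delta$ are invertible. If affine-stratified resolutions exist over $\Spec\Z$, both \eqref{real} and \eqref{wc} are therefore equivalences once the primes $\ell<\delta/2+1$ are invertible. Case (1) covers, for example, split toric varieties stratified by their orbits (use Lemmas~\ref{contract} and~\ref{exact}). Outside the range of (2), Theorem~\ref{artin} still bounds the amplitude of $\iota_*$.

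\subsection{Failure of Artin vanishing}
The next theorem has no restriction on the characteristic.

\begin{theorem}\label{B}
Let $\ell$ be a prime and $k$ a field over which $T^\ell-1$ is a product of linear factors. There is a quasi-projective $k$-variety $X$ with an affine Whitney--Tate stratification of depth $3$ such that, for every regular Noetherian ring $\Lambda$ in which $\ell$ is not invertible,
\begin{enumerate}
\item $\iota_*$ is not t-exact;
\item the realization functor \eqref{real} is not an equivalence;
\item the weight complex functor \eqref{wc} is an equivalence.
\end{enumerate}
\end{theorem}

For $\ell=2$ every field is allowed. For $k=\Lambda=\F_\ell$ reduction is an equivalence \cite[Proposition~5.3]{ES}, so Artin vanishing also fails for the unreduced motives of Eberhardt--Kelly \cite{EK}. For $k=\C$ we obtain a non-perverse costandard object in the mixed derived category of Achar--Riche (Corollary~\ref{AR}). Together, the two theorems give the following complete answer.

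\begin{corollary}
Let $S=\Spec k$, and let $\Lambda\ne0$ be a regular Noetherian ring in which the characteristic exponent of $k$ is invertible. Suppose that $k$ is algebraically closed, or that $2$ is not invertible in $\Lambda$. Then \eqref{real} is an equivalence for all separated schemes with a cellular Whitney--Tate stratification of depth at most $n$ if and only if $n\le2$ or $\Q\subset\Lambda$. The same holds with ``affine'' in place of ``cellular''.
\end{corollary}

\subsection{Relation to earlier work}
For rational coefficients and affine strata, Artin vanishing and the equivalence \eqref{real} go back to Soergel--Wendt \cite[\S11]{SW}. With modular or integral coefficients, Artin vanishing has been proved for flag varieties and related spaces, see \cite[\S4]{AR}, \cite{EK} and \cite[Proposition~5.26]{CHS1}. The absence of a general theorem is pointed out in \cite{CHS2}.

Section~\ref{s:real} is homological algebra in the tradition of Beilinson \cite{Be} and Beilinson--Ginzburg--Soergel \cite[\S3]{BGS}. For sheaves of vector spaces on stratified spaces, the relation between realization functors, highest weight structures and exactness of extension functors is studied by Cipriani--Woolf \cite{CW}. Section~\ref{s:artin} combines the motivic Bott element \cite{Le} with the idea, familiar from \cite{RSW}, that the cyclotomic character modulo $\ell$ separates nearby weights. Section~\ref{s:counter} uses the mechanism behind Danielewski's surfaces, which are affine bundles over non-separated schemes, and affine modifications as in \cite{KZ}.

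\subsection{Further directions}
Theorem~\ref{B} shows that the bound in Theorem~\ref{A}(2) is optimal when $r_\ell=1$. We do not settle the remaining cases.

\begin{question}
Is the bound $\delta\le r_\ell+1$ optimal for $r_\ell>1$? Are there counterexamples that are projective, or that are Whitney--Tate over $\Spec\Z$?
\end{question}

\section{Recollections}

In this section we fix notation and express t-exactness and purity in terms of the stalks of costandard objects.

\begin{convention}
As in \cite{ES}, $S$ is connected and smooth of finite type over a field or a Dedekind ring, and $\Lambda$ is regular coherent. A \emph{cell} is a scheme $\A^n_S\times\Gm^m$. A stratification is \emph{Whitney--Tate} if all $\iota_v^*\iota_{w*}\Lambda$ are Tate motives. Schemes are separated unless we say otherwise. We abbreviate $\cD(X)=\DTMr(X,X^+)^{\mathrm c}$. For $a\colon V\to\Spec k$ we put $\Gamma(V)=a_*\Lambda$ and $\Gamma_c(V)=a_!\Lambda$. ``Degree'' means cohomological degree.
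\end{convention}

\subsection{Realization functors}
Let $\cD$ be a stable $\infty$-category with a bounded t-structure and heart $\cA$. We call $\cD$ \emph{faithful} if $\mathrm D^{\mathrm b}(\cA)\to\cD$ is an equivalence. A morphism out of $M\in\cA$ is \emph{effaceable} if its composite with some epimorphism $M'\to M$ in $\cA$ vanishes. By the dual of \cite[Proposition~3.1.16]{BBD}, $\cD$ is faithful if and only if all morphisms $M\to N[n]$ with $M,N\in\cA$ and $n\ge1$ are effaceable. For $n=1$ this is automatic.

If $\cD$ is faithful, then:
\begin{enumerate}
\item[(E1)] every morphism from an object of $\cA$ to an object of $\cD^{\le-1}$ is effaceable;
\item[(E2)] every $C\in\cD^{\le0}$ receives a morphism from an object of $\cA$ with cone in $\cD^{\le-1}$.
\end{enumerate}
Indeed, (E1) follows by induction on the number of cohomology objects of the target, and (E2) by effacing $H^0C\to(\tau^{\le-1}C)[1]$.

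\subsection{Tate motives on cells and over fields}
Let $T$ be a cell or the spectrum of a field. Then $\DTM(T)$ is the category of modules over the graded algebra $A_T=(R\Gamma(T,\Lambda(q)))_{q}$. This algebra vanishes for $q<0$ and is augmented by the projection onto $(A_T)_0=\Lambda$ \cite[\S2.4]{ES}. The functor
\[\omega=-\otimes_{A_T}\Lambda\colon\DTM(T)\to\grMod_\Lambda\]
commutes with pullback in $T$ and with extension of scalars. It sends $\Lambda(-q)$ to $\Lambda$ in grading $q$.

On a cell $T$ of relative dimension $d$, the functor $\omega$ factors through $\DTMr(T)$, where it is restriction to the unit section. By \cite[Remark~3.4 and proof of~4.11]{ES}, $\cD(T)$ is the category of those complexes of graded modules over a polynomial ring $R=\mathrm{Sym}(\Lambda^m\langle1\rangle)$ that are perfect over $\Lambda$. The perverse t-structure is the standard one, shifted by $d$. In particular its heart is generated under extensions by the objects $M(q)[d]$ with $M$ a finitely presented $\Lambda$-module, and $\omega[-d]$ is t-exact and conservative on $\cD(T)$.

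An object $K\in\grMod_\Lambda=\DTMr(S)$ has weights $\ge0$ for the Chow weight structure if and only if $H^i(K_q)=0$ for $i>2q$.

\begin{lemma}\label{chow}
Let $V$ be smooth over a field $k$, with $\Gamma(V)$ Tate. Then $K=\omega\Gamma(V)$ has weights $\ge0$, and $H^{2q}(K_q)$ is the Chow group $\CH^q(V)$ with coefficients in $\Lambda$.
\end{lemma}

\begin{proof}
In grading $q$, the $A_k$-module $M=(R\Gamma(V,\Lambda(q)))_q$ lies in degrees $\le2q$, and so does $A_k$. The augmentation ideal $A_+$ lies in degrees $\le q\le 2q-1$. By the bar construction, the fibre $M\otimes_{A_k}A_+$ of $M\to K$ lies in degrees $\le2q-1$ in grading $q$.
\end{proof}

The following is Springer's homotopy lemma, cf.\ \cite[\S7]{SW}.

\begin{lemma}\label{contract}
Let the multiplicative monoid $\A^1$ act on a $k$-scheme $Y$, with $0$ acting as the constant map to a rational point $o$. If $u\colon V\to Y$ is locally closed and $\Gm$-stable, then $o^*u_*\Lambda\cong\Gamma(V)$.
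\end{lemma}

\begin{proof}
Let $M$ be the fibre of $u_*\Lambda\to o_*o^*u_*\Lambda$, let $a$ be the structure map of $Y$, and let $\alpha,\mathrm{pr}\colon\A^1\times Y\to Y$ be the action and the projection. The motive $\alpha^*M$ vanishes on $0\times Y$ and agrees with $\mathrm{pr}^*M$ on $\Gm\times Y$. This gives a map $\alpha^*M\to\mathrm{pr}^*M$ and, by homotopy invariance, an endomorphism of $a_*M$. Restriction to $1\times Y$ shows that it is the identity, and restriction to $0\times Y$ shows that it is zero. Hence $a_*M=0$.
\end{proof}

\subsection{Stalks of costandard objects}
\begin{definition}
For a cellular Whitney--Tate stratification put $K_{vw}=\omega\,\iota_v^*\iota_{w*}\Lambda$. The stratification is \emph{reflexive} if, on the generic fibre of each $\ol X_w$, the motive $\iota_{w*}\Lambda$ is compact and $\iota_{w!}\Lambda$ maps isomorphically to its double Verdier dual.
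\end{definition}

Reflexivity is automatic if the characteristic exponent of $k$ is invertible in $\Lambda$. Indeed, one may then assume $k$ perfect \cite{ElK} and apply the constructibility and duality theorems of \cite[\S\S6--7]{CD1}. \emph{In the rest of this section and in Section~\ref{s:real}, stratifications are cellular, Whitney--Tate and reflexive.}

By continuity, passage to the generic fibre commutes with $\iota_{w*}$ and $\iota_v^!$, and it does not change $\DTMr(X_v)$ \cite[Lemma~3.3]{ES}. So $K_{vw}$ is perfect, and the functors attached to the strata preserve compact reduced Tate motives. Writing $\iota_{w!}\Lambda$ as the dual of $\iota_{w*}\Lambda(d_w)[2d_w]$ gives
\begin{equation}\label{dual}
\omega\,\iota_v^!\iota_{w!}\Lambda\cong K_{vw}^\vee(-c)[-2c],\qquad c=d_w-d_v.
\end{equation}
Both sides commute with extension of scalars.

\begin{lemma}\label{exact}
The following are equivalent: $\iota_{w*}$ is t-exact; $\iota_{w!}$ is t-exact; $K_{vw}$ lies in degrees $\le d_w-d_v$ for all $v$.
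\end{lemma}

\begin{proof}
The functor $\iota_{w*}$ is left t-exact and $\iota_{w!}$ is right t-exact. The other halves can be tested on the objects $M(q)[d_w]$. So the first condition says that $K_{vw}\otimes M$ lies in degrees $\le c$ for all $v$ and all finitely presented $M$. By \eqref{dual}, the second says that $R\Hom(K_{vw},M)$ lies in degrees $\ge-c$. Each is equivalent to the third condition: take for $M$ the ring $\Lambda$, respectively the top cohomology of $K_{vw}$.
\end{proof}

\begin{lemma}\label{pure}
Let the stratification be affine. All weight zero objects of $\cD(X)$ are $*$- and $!$-pointwise pure if and only if all $K_{vw}$ have weights $\ge0$. In this case \eqref{wc} is an equivalence.
\end{lemma}

\begin{proof}
Pointwise purity makes $\iota_v^*$ weight exact, and $\iota_{w*}\Lambda$ has weights $\ge0$. Conversely, let $M$ have weight zero. It is an iterated extension of the $\iota_{w*}\iota_w^!M$, so $\iota_v^*M$ has weights $\ge0$. It is also an iterated extension of the $\iota_{w!}\iota_w^*M$, so $\iota_v^!M$ has weights $\le0$ by \eqref{dual}. The opposite inequalities hold by definition. Finally, pointwise pure objects satisfy $\Hom(M,N[i])=0$ for $i\neq0$ \cite[Proposition~4.22]{ES}. Since weight zero objects generate both sides of \eqref{wc}, that functor is an equivalence.
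\end{proof}

\section{Stratified mixed Tate motives}\label{s:real}

In this section we show that t-exactness of $\iota_*$ implies that $\cD(X)$ is faithful, and we prove a converse. Effaceability takes the place of the tilting objects used in \cite{ES}.

\subsection{Gluing}
\begin{lemma}\label{glue}
Let $\cD_Z\xrightarrow{i_*}\cD\xrightarrow{j^*}\cD_U$ be a recollement, with the t-structure on $\cD$ glued from bounded t-structures. If $\cD_Z$ and $\cD_U$ are faithful and $j_!$, $j_*$ are t-exact, then $\cD$ is faithful.
\end{lemma}

\begin{proof}
Let $\cA,\cA_Z,\cA_U$ be the hearts, and let $M\in\cA$.

\emph{Step 1: morphisms $M\to i_*N$ with $N\in\cD_Z^{\le-1}$ are effaceable.} By (E2) and (E1) there is a map $Q\to i^*M$ with $Q\in\cA_Z$ and cone in $\cD_Z^{\le-1}$, whose composite with $i^*M\to N$ vanishes. Put $M'=M\times_{i_*i^*M}i_*Q$. It is an extension of $i_*Q$ by $j_!j^*M$, so it lies in $\cA$. The map $M'\to M$ has cone in $\cD^{\le-1}$, so it is an epimorphism. It kills the given morphism.

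\emph{Step 2: morphisms $M\to j_*L[n]$ with $L\in\cA_U$ and $n\ge1$ are effaceable.} The adjoint map $j^*M\to L[n]$ is killed by an epimorphism. If $L'$ is its kernel, the adjoint map factors through $L'[1]$. So the given map factors through $M\to j_*L'[1]$, which is effaceable because $j_*L'\in\cA$.

\emph{Step 3.} Consider $M\to N[n]$ with $N\in\cA$ and $n\ge2$. We may repeatedly replace $M$ by the source of an epimorphism onto it. By Step~1 we may assume that the map lifts to $j_!j^*N[n]$. By Step~2 we may assume that it lifts further to the fibre $i_*i^*j_*j^*N[n-1]$ of $j_!j^*N[n]\to j_*j^*N[n]$. This fibre lies in $i_*\cD_Z^{\le-1}$, so Step~1 applies again.
\end{proof}

\begin{lemma}\label{cell}
For a cell $T$, the category $\cD(T)$ is faithful.
\end{lemma}

\begin{proof}
Let $M,N$ be graded $R$-modules, finitely presented over $\Lambda$, and let $\mathfrak a\subset R$ be the augmentation ideal. Choose a finite graded free $R$-module $F$ surjecting onto $M$. For $t\gg0$ the surjection factors through $F/\mathfrak a^tF$, which lies in the heart. Moreover $\mathfrak a^tF$ then has a free resolution concentrated in gradings where $N$ vanishes. Hence $\Ext^n(F/\mathfrak a^tF,N)=0$ in graded $R$-modules for all $n\ge1$.
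\end{proof}

\begin{proposition}\label{suff}
If $\iota_*$ is t-exact, then $\cD(X)$ is faithful.
\end{proposition}

\begin{proof}
Compact objects are supported on closed unions of finitely many strata. By the effaceability criterion we may thus assume that $X$ has finitely many strata. Remove an open stratum and use induction, together with Lemmas~\ref{exact}, \ref{glue} and~\ref{cell}.
\end{proof}

\subsection{A converse}
\begin{proposition}\label{nec}
Let $X$ be a scheme with an affine stratification, $j\colon X_w\to X$ an open stratum and $i\colon Z\to X$ its complement. Suppose that $\cD(X)$ and $\cD(Z)$ are faithful. If $\kappa$ is a residue field of $\Lambda$ of Tor-dimension $\le1$, then $K_{vw}\otimes\kappa$ lies in degrees $\le d_w-d_v$ for all $v$.
\end{proposition}

\begin{proof}
Identify $\cD(X_w)$ t-exactly with $\grPerf_\Lambda$, and put $\Delta=j_!\Lambda$ and $\nabla=j_*\Lambda$ in this normalization. The graded mapping complexes $\Maps$ in $\cD(X)$ are perfect, since the $\iota_v^!$ preserve compact objects. Call $P\in\cD(X)^{\le0}$ a \emph{projective generator} if its twists generate $\cD(X)$ and $\Maps(P,-)$ is t-exact. This functor is then also conservative.

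We first construct one by induction on the number of strata, without using faithfulness. Let $P'$ be a projective generator on $Z$. Put $E=\Maps(i_*P'[-1],\Delta)^\vee$, so that there is a universal map $i_*P'[-1]\to j_!E$. Represent $E$ by a bounded complex of finitely generated projective graded modules, with brutal truncations $E^{\ge1}\to E\to E^{\le0}$. Let
\[P''=\cone(i_*P'[-1]\to j_!E^{\le0})\in\cD(X)^{\le0}.\]
Then
\[\Maps(P'',j_!L)=\Maps(E^{\ge1}[1],L),\qquad\Maps(P'',i_*N)=\Maps(P',N).\]
Both lie in degrees $\le0$ if $L$ and $N$ do. By the triangle $j_!j^*\to\mathrm{id}\to i_*i^*$, the functor $\Maps(P'',-)$ is right t-exact. It is left t-exact because $P''\in\cD(X)^{\le0}$. So $P=P''\oplus\Delta$ is a projective generator with $i^*P=P'$. The construction commutes with extension of scalars, so $P\otimes\kappa$ is a projective generator for the coefficients $\kappa$.

Now use faithfulness. By (E2) there is a map $Q\to P$ with $Q$ in the heart and cone in $\cD(X)^{\le-1}$. The map from $P$ to this cone vanishes, so $P$ is a retract of $Q$ and lies in the heart. The same holds for $P'$. Hence the fibre $j_!j^*P$ of $P\to i_*P'$ lies in $\cD(X)^{\ge0}$. Applying $\Phi=\Maps(P,-)$ and using $j^*P=\Phi(\nabla)^\vee$, we see that $\Phi(\Delta)\otimes\Phi(\nabla)^\vee$ lies in degrees $\ge0$. Its tensor product with $\kappa$ lies in degrees $\ge-1$.

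Suppose that the conclusion fails. By Lemma~\ref{exact} for the coefficients $\kappa$ (its proof uses only \eqref{dual}), $\Delta\otimes\kappa$ has perverse cohomology in a negative degree and $\nabla\otimes\kappa$ in a positive degree. So $\Phi(\Delta)\otimes\kappa$ and $\Phi(\nabla)^\vee\otimes\kappa$ both have cohomology in a negative degree. Their tensor product over $\kappa$ then has cohomology in a degree $\le-2$, a contradiction.
\end{proof}

\section{Artin vanishing}\label{s:artin}

In this section we bound the degrees of $K_{vw}$ and prove Theorem~\ref{A}. Modulo $\ell$, the part of a Tate motive that \'etale realization does not see is torsion for a power of the Bott element. Such torsion involves two Tate twists at distance at least $r_\ell$, and the point is that there is little room for this in a stalk of small codimension.

\subsection{Two estimates}
We use Gabber's theorem \cite[Exp.~X, Theorem~2.1]{ILO} in the following form. Let $V$ be an integral variety over a perfect field of characteristic $\ne\ell$, and $Z\subsetneq V$ a closed subset. Then there is a proper surjection $\pi\colon V'\to V$, generically finite of degree prime to $\ell$, with $V'$ smooth and connected and $\pi^{-1}(Z)$ the support of a strict normal crossing divisor. Over the smooth locus of $V$, the constant motive $\F_\ell$ is a retract of $\pi_*\F_\ell$. Indeed, the composite $\F_\ell\to\pi_*\F_\ell\cong\pi_!\pi^!\F_\ell\to\F_\ell$ is multiplication by the degree.

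\begin{lemma}\label{est}
Let $\Lambda=\F_\ell$, and let $V$ be a scheme of finite type and dimension $\le n$ over a perfect field of characteristic $\ne\ell$. Then
\begin{enumerate}
\item $\Hom(\Gamma_c(V),\Lambda(-q)[i])=0$ for $q>n$;
\item $\Hom(\Lambda,\Gamma_c(V)(q)[i])=0$ for $i>q+n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By localization we may take $V$ smooth of pure dimension $d\le n$. The group is then $H^{i+2d}(V,\Lambda(d-q))=0$.

(2) For smooth proper $V$ this is \cite[Theorem~3.6]{MVW}. In general we use induction on $n$. For $i>q+n$, localization shows that the group does not change when a closed subset of dimension $<n$ is removed. So we may assume that $V$ is integral and proper of dimension $n$. Choose $\pi\colon V'\to V$ as above and a smooth dense open $W\subset V$. The group for $V$ equals that for $W$. This is a summand of the group for $\pi^{-1}(W)$, which equals that for $V'$ and so vanishes.
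\end{proof}

\subsection{The amplitude of the stalks}
\begin{theorem}\label{artin}
Consider a cellular Whitney--Tate stratification and strata $X_v\subset\ol X_w$ with $c=d_w-d_v\ge1$.
\begin{enumerate}
\item If $\Lambda=\Q$, then $K_{vw}$ lies in degrees $\le c$.
\item If $\Lambda=\F_\ell$ with $\ell\neq\operatorname{char}k$, then $K_{vw}$ lies in degrees $\le\max(c,\,2c-r_\ell-1)$. If moreover $K_{vw}$ has weights $\ge0$, it lies in degrees $\le\max(c,\,2c-2r_\ell)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $X=\ol X_w$ and $S=\Spec k$. By continuity and \cite{ElK}, an algebraic extension of $k$ does not change $K_{vw}$. In case (1) we replace $k$ by $\ol k$ and choose any prime $\ell\ne\operatorname{char}k$. In case (2) put $r=r_\ell$. Lift a generator of $\mathrm{Gal}(k(\mu_\ell)/k)$ to an automorphism of $\ol k$, and replace $k$ by the fixed field of the prime-to-$\ell$ part of the procyclic group it generates. Then $r$ is unchanged, and the absolute Galois group of $k$ has order prime to $\ell$. In both cases $k$ is now perfect and infinite.

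Let $j=\iota_w$, let $x\in X_v(k)$ be a general point, and put $\cK=x^*j_*\Lambda$. This is a compact Tate motive with $\omega\cK=K_{vw}$. The open immersion $j$ is affine, since $X_w$ is affine and $X$ is separated. By Artin's theorem \cite[\S4.1]{BBD}, the $i$-th \'etale direct image of the constant sheaf under $j$ has support of dimension $\le d_w-i$. \'Etale realization, with coefficients $\Q_\ell$ or $\F_\ell$, commutes with $x^*$ and $j_*$ on compact objects (\cite[\S7.2]{CD2}, \cite[\S9]{CD1}). Thus
\begin{equation}\label{etale}
\text{the \'etale realization of $\cK$ lies in degrees $\le c$.}
\end{equation}

(1) By continuity, $\cK$ comes from a compact Tate motive over a finitely generated subfield $k_0$. The latter has a finite filtration with graded pieces $(K_{vw})_q\otimes\Q(-q)$. The differentials in the resulting spectral sequence for the $\ell$-adic realization are Galois equivariant and change $q$. They vanish, because the cyclotomic character of $k_0$ has infinite order. So \eqref{etale} gives the claim.

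(2) Apply Gabber's theorem to $X\setminus X_w\subset X$. Let $\pi\colon X'\to X$ be the alteration, $D_1,\dots,D_s$ the components of the boundary divisor, and $j'$ the inclusion of its complement. By purity, $j'_*\Lambda$ is an iterated extension of the motives $\Lambda_{D_I}(-|I|)[-|I|]$, where $D_I=\bigcap_{a\in I}D_a$ and $D_\emptyset=X'$. By proper base change, $\cK$ is a retract of an iterated extension of the motives
\[\Gamma_c\big(D_I\cap\pi^{-1}(x)\big)(-|I|)[-|I|].\]
As $x$ is general in $X_v$, and $\pi^{-1}(X_v)$ lies in the boundary divisor, we have $\dim(D_I\cap\pi^{-1}(x))\le c-\max(|I|,1)$. Lemma~\ref{est} gives
\begin{align}
\Hom(\cK,\Lambda(-q)[i])&=0\quad\text{for }q>c,\label{e1}\\
\Hom(\Lambda,\cK(q)[i])&=0\quad\text{for }i>q+c-1.\label{e2}
\end{align}

By the Beilinson--Lichtenbaum theorem \cite{Vo}, for $q\ge0$ the group $H^i(k,\Lambda(q))$ is $H^i_{\text{\'et}}(k,\mu_\ell^{\otimes q})$ if $i\le q$, and it is zero otherwise. By our choice of $k$, it follows that $A_k=\F_\ell[\theta]$, with $\theta$ of degree $0$ and grading $r$. This is a graded principal ideal domain. Hence $\cK$ is a finite direct sum of motives of the forms
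\[\Lambda(-q)[-i]\quad\text{and}\quad N=\cone\big(\theta^t\colon\Lambda(-q-tr)\to\Lambda(-q)\big)[-i],\quad t\ge1.\]
For a summand of the first kind, \eqref{etale} gives $i\le c$.

For a summand of the second kind, $\omega N=\Lambda(-q)[-i]\oplus\Lambda(-q-tr)[1-i]$ lies in degrees $\le i$. The maps $\Lambda(-q)[-i]\to N\to\Lambda(-q-tr)[1-i]$ are both nonzero. So \eqref{e1} gives $q\le c-r$, and then \eqref{e2} gives $i\le2c-r-1$. If $K_{vw}$ has weights $\ge0$, we also have $i\le2q\le2c-2r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
The stratification is reflexive, so case (1) is Proposition~\ref{suff}. Since $K_{vw}$ is perfect, it lies in degrees $\le c$ if and only if $K_{vw}\otimes\kappa$ does for every residue field $\kappa$ of $\Lambda$. The converse statement therefore follows from Lemma~\ref{exact} and Proposition~\ref{nec}, applied to each $\ol X_w$.

It remains to see that (2) and (3) imply (1). Let $\kappa_0$ be the prime field of a residue field $\kappa$. The motive $\iota^*\iota_*\kappa$ is Tate. It stays so after restriction of scalars to $\kappa_0$, and then has $\iota^*\iota_*\kappa_0$ as a summand. So the stratification is Whitney--Tate for the coefficients $\kappa_0$, and $K_{vw}\otimes\kappa$ is obtained from the corresponding complex over $\kappa_0$ by extension of scalars. Thus Theorem~\ref{artin} applies to it.

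In case (2), and for $\kappa_0=\F_\ell$, we have $2c-r_\ell-1\le c$. In case (3), weight zero objects are pointwise pure \cite[proof of Proposition~4.24]{ES}. So $K_{vw}$ has weights $\ge0$ by Lemma~\ref{pure}, as does $K_{vw}\otimes\kappa$, and we have $2c-2r_\ell\le c$. In both cases Lemma~\ref{exact} shows that $\iota_*$ is t-exact.
\end{proof}

\section{Counterexamples}\label{s:counter}

In this section we prove Theorem~\ref{B}, with $k$ and $\ell$ as in its statement. We start from a three-dimensional cone whose open stratum $U$ is affine and has $\CH^2(U)=\Z/\ell$. This produces a stalk in degree $4$ at the vertex. We then turn all strata into affine spaces without changing the singularity at the vertex, up to a smooth factor.

\subsection{A toric threefold}
Define a lattice polygon $\Pi$ and a homomorphism $\lambda\colon\Z^3\to\Z/\ell$ by the following table.
\[
\begin{array}{c|c|c}
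&\text{vertices of }\Pi&\lambda(i,j,n)\\\hline
\ell=2&(\pm1,\pm1)&i+j+n\\
\ell=3&\pm(1,0),\ \pm(0,1),\ \pm(1,1)&i+j\\
\ell\ge5&(\pm1,\pm1)&i+2j
\end{array}
\]
We place $\Pi$ at height $n=1$ in $\Z^3$. Let $x_1,x_2,t$ be the characters given by the standard basis, and for $\ell=3$ put $x_3=x_1x_2$. The edges of $\Pi$ are parallel to the $x_a$. Their lattice length is $d=2$ for the square and $d=1$ for the hexagon. One reads off that
\begin{equation}\label{lambda}
\lambda(x_a)\neq0,\qquad\lambda(p)\neq0,\qquad\lambda(p')=-\lambda(p)
\end{equation}
for all $a$ and all pairs $p,p'$ of opposite vertices.

Let $B$ be the toric surface of $\Pi$. It is $\PP^1\times\PP^1$ or the del Pezzo surface of degree six, and the $x_a$ embed it into a product of projective lines. Let $\tilde Y=\Spec k[\Z^3\cap\mathbf R_{\ge0}\Pi]$ be the affine cone over $B$. Through $\lambda$, the group scheme $G=\mu_\ell$ acts on $\tilde Y$ and $B$. By \eqref{lambda}, it acts freely on $\tilde Y$ away from the vertex, and on $B$ away from the torus-fixed points. Hence $Y=\tilde Y/G$ is an affine toric threefold that is smooth away from its vertex $o$. The quotient $B^\circ$ of the free locus of $B$ is a smooth surface.

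The curves
\[C_a=\{x_a^\ell=1\}/G\cong\{x_a=1\}\cong\PP^1\]
lie in $B^\circ$. Let $\Sigma$ be the finite set of points where two of them meet. It consists of rational points, since $T^\ell-1$ splits. The image $z_0\in\Sigma$ of the unit of the torus lies on all the $C_a$.

The union of the cones over the $C_a$ is the zero set of the function
\[h=(t/x_1x_2)^\ell\prod\nolimits_a(x_a^\ell-1)^d\in\cO(Y).\]
We stratify $Y$ by $U=\{h\neq0\}$, the punctured cones $\Gm\times(C_a\setminus\Sigma)$, the punctured lines over the points of $\Sigma$, and $o$.

\begin{lemma}\label{U}
We have $\CH^2(U)\cong\Z/\ell$, and the tangent bundle of $U$ has class $3$ in $K_0(U)$.
\end{lemma}

\begin{proof}
The Chow groups of a toric variety are generated by the orbit closures, and the relations are the divisors of characters on orbit closures \cite[Theorem~1]{FMSS}. So $\CH_0(Y\setminus o)=0$, and $\CH_1(Y\setminus o)$ is generated by the orbits $O_p$ indexed by the vertices $p$ of $\Pi$. The relations come from an edge $[p,q]$ and an element $m\in\ker\lambda$ in the plane spanned by $p$ and $q$. Writing $dm=\beta p+\alpha q$, the relation is
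\[\alpha[O_p]+\beta[O_q]=0.\]
(The orders of vanishing can be computed on the $G$-torsor $\tilde Y\setminus o$.) Since $\beta\lambda(p)+\alpha\lambda(q)=0$, the rule $[O_p]\mapsto\lambda(p)^{-1}$ defines a surjection $\varphi\colon\CH_1(Y\setminus o)\to\Z/\ell$. Adding a suitable multiple of $p$ to $(q-p)/d$ gives an element $m\in\ker\lambda$ with $\alpha=1$. Hence $\CH_1(Y\setminus o)$ is generated by any one of the $[O_p]$.

The punctured cone over $C_a$ is a $\Gm$-torsor over $\PP^1$, so its group $\CH_1$ is generated by a fibre. The class of this fibre in $Y\setminus o$ is the pushforward of a fibre of $\tilde Y\setminus o\to B$ over a rational point. All rational points of $B$ are rationally equivalent. Taking a torus-fixed point shows that the class is $\ell[O_p]$. By localization, $\varphi$ induces an isomorphism $\CH^2(U)\cong\Z/\ell$.

The total Chern class of a smooth toric variety is the sum of its orbit closures. So $\varphi(c_2(T_U))=\sum_p\lambda(p)^{-1}=0$ by \eqref{lambda}. The sum of the toric divisors of $\tilde Y$ is the divisor of $t$. For odd $\ell$ this function is $G$-invariant, so $c_1(T_U)=0$. For $\ell=2$ put $g=t\prod_a(x_a-x_a^{-1})$. Then $g^2=h$, so over $U$ the invariant function $t/g$ has the same divisor as $t$, and again $c_1(T_U)=0$.

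Consider the filtration $F^\bullet$ of $K_0(U)$ by codimension of support. We have $F^3=0$ because $\CH_0(U)=0$. The classes $c_1$ and $c_2$ are injective on $F^1/F^2$ and $F^2/F^3$ respectively \cite[Example~15.3.6]{Fu}. Hence $[T_U]=3$.
\end{proof}

\subsection{The boundary strata}
Let $\ol Y\supset Y$ be the quotient by $G$ of the projective cone over $B$, and fix an ample line bundle $\cO(1)$ on it. The part of $\ol Y\setminus o$ over $B^\circ$ is the total space $L$ of a line bundle on $B^\circ$. Put $Y_0=Y\cup L$ and $D_a=\{o\}\cup L|_{C_a}$.

For each $a$, take a copy $L_a$ of $L|_{B^\circ\setminus z_0}$ and glue it to $Y_0$ along the complement of $\bigcup_{b\ne a}D_b$ in $L_a$. The result is an integral \emph{non-separated} scheme $Y_1$, smooth away from $o$, with a local isomorphism $\rho\colon Y_1\to\ol Y$. The sets $F_a=L_a\setminus Y_0$ are disjoint Cartier divisors on $Y_1$, which we take to be reduced.

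Let $D$ be the closure in $Y_1$ of $\bigcup_aD_a\subset Y_0$. It is the disjoint union of
\[\{o\},\qquad L|_z\cong\A^1\ \ (z\in\Sigma),\qquad D\cap L_a\cong L|_{C_a\setminus z_0}\cong\A^2,\]
where the lines $L|_z$ are taken in $Y_0$. The closure of each piece is a union of pieces and is smooth away from $o$. On $Y$ these pieces induce the strata of $\{h=0\}$. We make $D$ an effective Cartier divisor by giving its components the multiplicities they have in $\operatorname{div}(h)$.

\begin{lemma}\label{J}
There is a torsor $J\to Y_1$ under a vector bundle such that $J$ is affine. The class of the tangent bundle of $W=J|_{Y_1\setminus D}$ lies in the image of $K_0(J)\to K_0(W)$.
\end{lemma}

\begin{proof}
By the Jouanolou--Thomason lemma \cite[Proposition~4.4]{We}, $J$ exists if $Y_1$ has an ample family of line bundles. This means that each $y\in Y_1$ has an affine neighbourhood that is the non-vanishing locus of a section of a line bundle. Let $f_a$ be the canonical section of $\cO(F_a)$.

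If $y\in Y_0$, choose a section $\sigma$ of some $\cO(m)$, $m>0$, with $y\in\ol Y_\sigma\subset Y_0$. The non-vanishing locus of $\rho^*\sigma\cdot\prod_af_a$ is isomorphic to the affine scheme $\ol Y_\sigma$.

If $y\in F_a$, choose $\sigma$ with $\rho(y)\in\ol Y_\sigma\subset\rho(L_a)$. Choose also a section $\sigma'$ of some $\cO(m')$ that vanishes on $\bigcup_{b\neq a}D_b$ and generates its ideal at $\rho(y)$. Then $\rho^*(\sigma\sigma')f_a^{-1}\prod_{b\ne a}f_b$ is a regular section that does not vanish at $y$. Its non-vanishing locus lies in the copy of $\ol Y_\sigma$ in $L_a$, so it is affine.

By Lemma~\ref{U}, the class $[T_W]-[T_{J/Y_1}|_W]-3$ vanishes over $U$. So it is a difference of classes of coherent sheaves supported on $W\cap F$, where $F=J|_{Y_1\setminus Y}$. These extend to coherent sheaves on $J$ supported on $F$. The extensions are perfect, because $F$ is a closed subset of $J$ contained in the smooth locus.
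\end{proof}

\subsection{The open stratum}
The next proposition replaces the complement of a divisor by an affine space, while keeping the geometry along the divisor.

\begin{proposition}\label{fill}
Let $J$ be an integral affine $k$-variety and $D_J\subset J$ an effective Cartier divisor. Suppose that $W=J\setminus D_J$ is smooth and that $[T_W]$ lies in the image of $K_0(J)$. Then there are a vector bundle $J'\to J$, an integral quasi-projective variety $X$ with an effective Cartier divisor $D_X$, and a morphism $J'\to X$, such that
\begin{enumerate}
\item $X\setminus D_X$ is an affine space;
\item the preimage of $D_X$ is $D'=J'|_{D_J}$, the map $D'\to D_X$ is an isomorphism, and $J'\to X$ is \'etale along $D'$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a thin tube around $W$.} Let $s$ be the canonical section of $\cO(D_J)$. Choose further sections $y=(y_1,\dots,y_n)$ such that $[s:y]\colon J\to\PP^n$ is an immersion. Let $H$ be the hyperplane at infinity, so that $D_J=J\cap H$ and $W=J\cap\A^n$. The class of the normal bundle of $W$ in $\A^n$ comes from $K_0(J)$, and $J$ and $W$ are affine. After appending zero coordinates to $y$, we may therefore assume that this normal bundle is $E|_W$ for a vector bundle $E$ on $J$. Lift it to a map $\nu\colon E|_W\to T_{\A^n}|_W=\cO_W^n$. After twisting $E$ by a negative multiple of $D_J$, the map $\nu$ extends to $E\to\cO_J^n$.

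For an integer $e\geq0$, to be chosen below, let $J'$ be the total space of $E(-eD_J)$. Define
\[\Psi\colon J'\to\PP^n,\qquad\epsilon\mapsto[s:y+s\,\nu(s^e\epsilon)].\]
This is defined everywhere, $\Psi^{-1}(H)=D'$, and $\Psi|_{D'}$ is the projection to $D_J$.

\emph{Step 2: a local modification of $\PP^n$.} Cover $D_J$ by finitely many affine opens $O=\Spec P$ of $\PP^n$ with the following properties: $H\cap O$ is defined by one function $f$, the subscheme $J\cap O=\Spec R$ is closed with ideal $I$, and $E$ is trivial on it. Let $\hat R$ be the $f$-adic completion of $R[\epsilon_1,\dots,\epsilon_m]$, the coordinate ring of $J'$ over $J\cap O$. Pullback along $\Psi$ is a homomorphism $\psi\colon P\to\hat R$. It is obtained from the one for $e=0$ by substituting $f^e\epsilon$ for $\epsilon$. So
\begin{equation}\label{taylor}
\psi(p)\equiv p|_J+f^e\sum\nolimits_j\epsilon_j\partial_j(p)\pmod{f^{2e}},
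\end{equation}
with derivations $\partial_j\colon P\to R$ that do not depend on $e$. After inverting $f$, the $\partial_j$ form a basis of the normal bundle. Hence there are $g_1,\dots,g_m\in I$ and $\alpha,\beta\ge0$ with
\[\partial_j(g_i)=f^\alpha\delta_{ij},\qquad f^\beta I\subset(g_1,\dots,g_m)+I^2.\]
Fix $e$ such that $e>\max(\alpha,2\beta+1)$ for each of the opens $O$. Put
\[u_i=g_i/f^{e+\alpha},\qquad P'=P[u_1,\dots,u_m,\ I/f^{\beta+1}]\subset P[1/f].\]
By \eqref{taylor}, we have $\psi(f)\in f(1+f\hat R)$ and $\psi(I)\subset f^e\hat R$, and $\psi$ extends to $P'\to\hat R$ with $\psi(u_i)\equiv\epsilon_i$ modulo $f$. Moreover
\[I/f^{\beta+1}\subset f^{-2\beta-1}\big((g_1,\dots,g_m)+I^2\big)\subset fP'.\]
So $P'/f$ is generated over $R/f$ by the $u_i$. Since these map to the variables of $\hat R/f=(R/f)[\epsilon_1,\dots,\epsilon_m]$, the map $P'/f\to\hat R/f$ is an isomorphism. Both $P'$ and $\hat R$ are free of $f$-torsion, hence
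\begin{equation}\label{compl}
P'/f^i\xrightarrow{\ \sim\ }\hat R/f^i\quad\text{for all }i\ge1.
\end{equation}

\emph{Step 3: gluing.} By \eqref{compl}, $P'$ consists precisely of those elements of $P[1/f]$ whose pullback under $\Psi$ is regular along $D'$. This description involves no local choices. It also holds on principal open subsets of $O$, where the same $g_i,\alpha,\beta$ can be used. So the schemes $\Spec P'$ and $\A^n$ glue to an integral scheme $X$. It is affine and of finite type over the open subset $\A^n\cup\bigcup O$ of $\PP^n$, and $X\to\PP^n$ is an isomorphism over $\A^n$. By the same description $\Psi$ lifts to $X$. Let $D_X$ be the preimage of $H$. By \eqref{compl}, the lift identifies the formal completions along $D'$ and $D_X$. In particular it is \'etale along $D'$.
\end{proof}

\subsection{The stalks of the example}
\begin{proof}[Proof of Theorem~\ref{B}]
Apply Proposition~\ref{fill} to the variety $J$ of Lemma~\ref{J} and the preimage $D_J$ of $D$. Stratify $X$ by $X\setminus D_X$ and the preimages in $D_X\cong D'$ of the pieces of $D$. These preimages are iterated torsors under vector bundles over affine spaces, so they are affine spaces by the Quillen--Suslin theorem. We obtain an affine stratification of depth $3$ whose strata $X_w$ correspond to the strata $Y_w$ of $Y$. Let $X_o$ be the closed stratum. A neighbourhood of $X_o$ in $J'$ is \'etale over $X$ and smooth over $Y$, compatibly with the stratifications.

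\emph{Stalks away from $X_o$.} On $X\setminus X_o$ all closures of strata are smooth. If $i$ denotes the inclusion of $\ol X_w\setminus X_w$ into $\ol X_w$, there is a triangle $i_*i^!\Lambda\to\Lambda_{\ol X_w}\to\iota_{w*}\Lambda$. By purity, its first term is there an iterated extension of the $\iota_{u*}\Lambda(d_u-d_w)[2d_u-2d_w]$ for the strata $X_u$ of the boundary. By induction, $\iota_{w*}\Lambda$ is on $X\setminus X_o$ an iterated extension of motives $\Lambda_{\ol X_u}(-q)[-2q+m]$ with $m\ge0$. So for $v\neq o$ the motive $\iota_v^*\iota_{w*}\Lambda$ is compact, Tate, and of weights $\ge0$.

\emph{Stalks along $X_o$.} By smooth base change and Lemma~\ref{contract}, $\iota_o^*\iota_{w*}\Lambda$ is the pullback of $\Gamma(Y_w)$ from $\Spec k$. The strata $Y_w\neq U$ are a point, $\Gm$, or $\Gm\times(\PP^1\setminus\{\text{rational points}\})$, and $Y$ is toric. So all $\Gamma_c(Y_w)$ are compact Tate motives, including $\Gamma_c(U)$. The $\Gamma(Y_w)$ are their duals up to twist and shift. Thus the stratification is Whitney--Tate for every $\Lambda$, and
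\[K_{ow}=\omega\Gamma(Y_w).\]

\emph{Reflexivity.} The $\iota_{w*}\Lambda$ are compact, since their restrictions to the strata are. Biduality is local for the Nisnevich topology and is preserved by smooth pullback. So it suffices to check it for the constant motives on the closures of strata in $X\setminus X_o$ and in $Y$. It holds for every $\pi_*\Lambda$ with $\pi$ proper and with smooth source, which settles $X\setminus X_o$. Each $\ol Y_w$ has a resolution $\pi$ that is an isomorphism away from $o$ and whose fibre over $o$ is a union of cells: take a toric resolution of $Y$, a line bundle over $C_a$, or $\A^1$. The cone of $\Lambda_{\ol Y_w}\to\pi_*\Lambda$ is then a compact Tate motive on $o$, so $\Lambda_{\ol Y_w}$ satisfies biduality.

\emph{Conclusion.} All $K_{vw}$ have weights $\ge0$, by the above and Lemma~\ref{chow}. So (3) follows from Lemma~\ref{pure}.

Let $X_w$ be the open stratum, and let $\kappa$ be the residue field of $\Lambda$ at a prime that is minimal over $\ell$. By Lemmas~\ref{chow} and~\ref{U},
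\begin{equation}\label{bad}
H^4(K_{ow}\otimes\kappa)_2\cong\kappa\ne0,\qquad\text{whereas }d_w-d_o=3.
\end{equation}
So (1) follows from Lemma~\ref{exact}.

For two distinct incident strata of $D_X$, the stalk complex is $\omega\Gamma(\Gm)$ in codimension one and $\omega\Gamma(\Gm\times(C_a\setminus\Sigma))$ in codimension two. These lie in degrees $\le1$ and $\le2$. Hence $\cD(D_X)$ is faithful by Lemma~\ref{exact} and Proposition~\ref{suff}. The prime defining $\kappa$ has height $\le1$ in a regular Noetherian ring, so $\kappa$ has Tor-dimension $\le1$. If $\cD(X)$ were faithful, Proposition~\ref{nec} would contradict \eqref{bad}. This proves (2).
\end{proof}

\subsection{Comparison with Achar--Riche's mixed category}
Achar and Riche \cite[\S3]{AR} impose perversity of the mixed standard and costandard objects as a hypothesis, in addition to the existence of parity sheaves. Our example shows that it is not automatic.

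\begin{corollary}\label{AR}
Let $k=\C$, $\Lambda=\F_\ell$, and $X$ as above. Every stratum of $X$ carries a parity sheaf. The costandard object of the open stratum in the homotopy category of parity complexes is not perverse.
\end{corollary}

\begin{proof}
The unreduced motives $\iota_v^*\iota_{w*}\Lambda$ have weights $\ge0$; for $v=o$ this is the vanishing of $H^i(Y_w,\Lambda(q))$ for $i>2q$. By the proof of Lemma~\ref{pure}, all objects of $\mathcal H=\mathrm{Ho}(\DTM(X,X^+)^{\mathrm c,\mathrm w=0})$ are pointwise pure. On such objects, reduction and Betti realization are fully faithful \cite[Proposition~4.23 and proof of Proposition~5.10]{ES}, and Betti realization takes values in even complexes.

The category $\mathcal H$ is idempotent complete and its reduction generates $\cD(X)$. So reduction identifies it with the weight zero part of $\cD(X)$. A weight decomposition of $\iota_{w!}\Lambda$ on $\ol X_w$ gives an object of $\mathcal H$, supported on $\ol X_w$, whose restriction to $X_w$ has $\Lambda$ as a summand. Hence all parity sheaves exist. By their classification \cite[Theorem~2.12]{JMW}, Betti realization identifies $\mathcal H$ with the category of even complexes.

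By Theorem~\ref{B}(3), $\cD(X)$ is thus equivalent to the bounded homotopy category of even complexes. The equivalence matches the subcategories of objects supported on closed unions of strata, and the constant objects on the strata. It therefore matches the recollements and the perverse t-structures, and it matches the costandard objects up to the t-exact Tate twist of \cite{AR}. The claim now follows from \eqref{bad}.
\end{proof}

\end{document}
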